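# Flows through Random Networks near the Percolation Threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let each edge of $\mathbb Z^d$, $d\ge3$, be conducting with probability $p$, and let a conducting edge carry at most unit current. We prove that the largest current per unit area which the network can carry is $O((p-p_c)^{1+c})$ for some $c>0$. The same bound holds for the surface tension. At $p_c$, the mean number of edge-disjoint conducting paths across an annulus of size $n$ is $O(n^{d-2}\log^3n)$, and the two-arm probability is $O(n^{-1-c})$. In three dimensions the two-arm exponent, if it exists, is at least $5/4$. We also bound the ohmic conductivity in terms of the correlation length.

## 1. Introduction

Grimmett and Kesten (1984a, 2001) found the limiting resistance of a random network on the complete graph, where a branching process describes both sides of the threshold. No such description is available on the lattice, which they considered in (1984b) for both resistances and flows. There the main question is how quickly transport dies out at the threshold. We show that for flows it does so faster than linearly in every dimension.

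Let $d\ge3$. The edges of $\mathbb Z^d$ are independently *conducting* with probability $p$, and *insulating* otherwise. The critical probability is $p_c$. We write $A\leftrightarrow B$ if a conducting path joins $A$ to $B$. Set $|x|=\max_i|x_i|$, $B(n)=\{|x|\le n\}$ and $\partial B(n)=\{|x|=n\}$.

Let $\Phi_N$ be the maximal number of edge-disjoint conducting paths in $[0,N]^d$ between the faces $x_1=0$ and $x_1=N$. This is the largest current between these faces when no edge may carry more than one unit. The *flow constant*, or critical current, and the *surface tension* are
$$
\varphi(p)=\limsup_{N\to\infty}\frac{\mathbb E_p\Phi_N}{N^{d-1}},\qquad
\tau(p)=\limsup_{N\to\infty}\frac{-\log\mathbb P_p(\Phi_N=0)}{N^{d-1}}.
$$
Unless otherwise stated, $c$ and $C$ are positive constants which depend only on $d$ and may change from line to line.

**Theorem 1.** *For all sufficiently small $\varepsilon>0$,*
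$$
\varphi(p_c+\varepsilon)+\tau(p_c+\varepsilon)\le C\varepsilon^{1+c}.\tag{1.1}
$$

The principal step is an estimate at the critical point.

**Theorem 2.** *For $n\ge2$,*
$$
\mathbb P_{p_c}\big(B(n)\nleftrightarrow\partial B(3n)\big)\ge\exp(-Cn^{d-2}\log n).\tag{1.2}
$$
*Moreover, at $p_c$ the maximal number of edge-disjoint conducting paths from $B(n)$ to $\partial B(3n)$ has mean at most $Cn^{d-2}\log^3n$.*

Let $U_n$ be the *two-arm event* that $0$ and $e_1=(1,0,\dots,0)$ lie in distinct clusters of the configuration in $B(n)$, both of which meet $\partial B(n)$.

**Theorem 3.** *For $n\ge2$,*
$$
\mathbb P_{p_c}(U_n)\le Cn^{-1-c}.\tag{1.3}
$$
*In addition, for every large $n$ there is an $N\in[n,n^C]$ with*
$$
\mathbb P_{p_c}(U_N)\le CN^{-(3d-4)/(2d-2)}\log^4N.\tag{1.4}
$$
*Thus the two-arm exponent, if it exists, is at least $(3d-4)/(2d-2)$, which equals $5/4$ for $d=3$.*

Now give each conducting edge unit resistance, and let $R_N$ be the resistance of $[0,N]^d$ between the same two faces. Put $\sigma(p)=\limsup N^{2-d}\mathbb E_p(1/R_N)$. For $q<p_c$, the correlation length $\xi(q)$ is defined by $\mathbb P_q(0\leftrightarrow ne_1)=e^{-n/\xi(q)+o(n)}$.

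**Theorem 4.** *For all sufficiently small $\varepsilon>0$, with $\xi=\xi(p_c-\varepsilon)$,*
$$
\sigma(p_c+\varepsilon)\le C\varepsilon^3\xi^2\log^3(\xi/\varepsilon).\tag{1.5}
$$

**Remark.** These results are of interest mainly for $3\le d\le10$, where the lace expansion is not available.

Deutscher and Rappaport (1979) predicted the exponent $(d-1)\nu$ for the critical current in low dimensions, $\nu$ being the exponent of $\xi$. Chayes and Chayes (1986) bounded $\varphi$ and $\sigma$ by other percolation quantities, and Zhang (2000) proved that $\varphi$ vanishes at $p_c$. Following the proof of the conjecture of Kozma and Nitzan (2024), Feng (2026) has shown that the critical one-arm probability is $O(n^{-\alpha})$ for some $\alpha>0$. (He also reports a similar claim by Demin.) By standard arguments this bounds $\varphi$ by a power of $p-p_c$ with exponent proportional to $\alpha$. Theorem 1 gives an exponent greater than one, however small $\alpha$ may be.

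In Theorem 2 the trivial power is $n^{d-1}$, and the one-arm bound lowers the exponent only by a multiple of $\alpha$. See Aizenman (1997) for the related problem of counting spanning clusters. For the two-arm exponent, the argument of Aizenman, Kesten and Newman (1987) gives the lower bound $1/2$. Cerf (2015) raised this, for site percolation, to $(2d^2+3d-3)/(4d^2+5d-5)$, which is $12/23$ for $d=3$.

Theorems 1–3 use two results from Feng's preprint, stated as (2.1) and (2.2) below. Theorem 4 uses neither. It gives a superlinear bound for $\sigma$ only under a hypothesis on $\xi$, as explained in Section 4.

The proofs run as follows. With polynomial probability, the origin is a rightmost point of a large critical cluster. Feng's inequality then provides a fixed path of diameter $n$ which, with polynomial probability, is not connected to a nearby hyperplane. About $n^{d-2}$ reflected and translated copies of this path form a wall, and the FKG inequality gives (1.2). To turn this into a bound on flows, and to move from $p_c$ to $p_c+\varepsilon$, we prove in Proposition 1 that the maximal flow on any finite graph has at most Poissonian fluctuations, up to logarithms.

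## 2. Preliminaries

Write $\pi_p(n)=\mathbb P_p(0\leftrightarrow\partial B(n))$ and $\pi=\pi_{p_c}$. Theorem 1 of Feng (2026) states that, for some $\alpha=\alpha(d)>0$,
$$
cn^{-(d-1)/2}\le\pi(n)\le Cn^{-\alpha},\qquad n\ge1.\tag{2.1}
$$
We may assume that $\alpha\le1$.

Theorem 2 of the same paper concerns independent bond percolation on any finite graph. Let $o$ be a vertex, and let $A$ and $T$ be sets of vertices with $o\notin A$ and $\mathbb P(o\leftrightarrow A)>0$. Then
$$
\mathbb P(o\nleftrightarrow T\mid o\leftrightarrow A)\le\max_\gamma\mathbb P(\gamma\nleftrightarrow T)^{1/3}.\tag{2.2}
$$
The maximum is over the self-avoiding paths $\gamma$ from $o$ to $A$ which meet $A$ only at their last vertex. These paths are deterministic and need not be conducting. We identify a path with its set of vertices.

We also need a standard estimate (compare Chayes, Chayes, Fisher and Spencer (1986)). If an event $E$ depends on $m$ edges, then
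$$
\Big|\sqrt{\mathbb P_p(E)}-\sqrt{\mathbb P_q(E)}\Big|\le C|p-q|\sqrt m.\tag{2.3}
$$
Indeed, $p(1-p)\frac{d}{dp}\mathbb P_p(E)$ is the covariance of $1_E$ with the number of these edges that conduct, and (2.3) follows from the Cauchy–Schwarz inequality. Here, and in Proposition 1 and Lemma 1, the parameters lie in a compact subinterval of $(0,1)$, and the constants depend only on that interval.

Let $G$ be a finite graph with $m\ge2$ edges, and let $A$ and $B$ be disjoint sets of vertices. Some edges are *free*, and these conduct independently with probability $p$. The others have prescribed states. Let $\Phi$ be the maximal number of edge-disjoint conducting paths from $A$ to $B$, and put $\mu=\mu(p)=\mathbb E\Phi$.

**Proposition 1.**
$$
\operatorname{Var}\Phi\le C(1+\mu)\log^2m,\qquad
\mathbb P(\Phi=0)\le2\exp\big(-c\mu/\log^2m\big).\tag{2.4}
$$
*Suppose that all edges are free, and let $V(p)$ be the mean number of edges with an endpoint connected to $A\cup B$. Then, for $q<p$,*
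$$
\mu(p)\le1+2\mu(q)+C(p-q)^2V(p)\log m.\tag{2.5}
$$

We begin with a lemma. It adapts the argument of Aizenman, Kesten and Newman (1987), in the form given by Gandolfi, Grimmett and Russo (1988), to configurations from which a random set of edges has been deleted.

Let $\omega(e)$ be the indicator that $e$ conducts. Fix weights $w(e)\ge0$ which vanish on edges that are not free. For a vertex set $X$ and an edge set $D$, let $\mathcal E(X,D)$ be the set of edges outside $D$ with an endpoint joined to $X$ by a conducting path avoiding $D$. Paths of length zero are allowed. Put
$$
h(X,D)=\sum_{e\in\mathcal E(X,D)}w(e)(p-\omega(e)),\qquad
v(X,D)=\sum_{e\in\mathcal E(X,D)}w(e)^2.
$$
For fixed $X$ and $D$, the usual exploration of the cluster of $X$ in $G\setminus D$ examines exactly the edges of $\mathcal E(X,D)$, one at a time. Hoeffding's lemma, applied at each step, gives
$$
\mathbb E\exp\big(\lambda h(X,D)-\lambda^2v(X,D)/8\big)\le1,\qquad\lambda\in\mathbb R.\tag{2.6}
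$$

Call $D$ a *cut* if every conducting path from $A$ to $B$ uses an edge of $D$. By Menger's theorem, $\Phi$ is the least size of a cut. Set $J(D)=\mathcal E(A,D)\cap\mathcal E(B,D)$ if $D$ is a cut, and $J(D)=\emptyset$ otherwise. Finally, put $W=v(A\cup B,\emptyset)$.

**Lemma 1.** *Let $D$ be any random set of edges, which may depend on $\omega$ and on further randomness. Then*
$$
\mathbb E\sum_{e\in J(D)}w(e)\le C\big\{\mathbb EW\,(1+\mathbb E|D|)\log m\big\}^{1/2}.\tag{2.7}
$$

*Proof.* If $D$ is a cut, the clusters of $A$ and $B$ in $G\setminus D$ are disjoint. The edges of $J(D)$ join these two clusters and are therefore insulating. Hence
$$
p\sum_{e\in J(D)}w(e)=h(A,D)+h(B,D)-h(A\cup B,D).\tag{2.8}
$$
Let $X$ be one of $A$, $B$ and $A\cup B$. Then $v(X,D')\le W$ for every edge set $D'$. We sum (2.6), with both signs of $\lambda$, over all possible values $D'$ of $D$. For $\lambda>0$ this gives
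$$
\mathbb E\exp\Big(\lambda|h(X,D)|-\frac{\lambda^2W}8-|D|\log m\Big)\le2\sum_{D'}m^{-|D'|}=2\Big(1+\frac1m\Big)^m\le e^2.
$$
By Jensen's inequality,
$$
\mathbb E|h(X,D)|\le\frac\lambda8\,\mathbb EW+\frac{2+\mathbb E|D|\log m}\lambda.
$$
Now optimize over $\lambda$ and use (2.8). $\square$

*Proof of Proposition 1.* Call a free edge $e$ *pivotal* if changing its state changes $\Phi$, necessarily by one. Let $a(e)$ be the probability of this event, which is independent of $\omega(e)$.

Let $D$ be a cut of size $\Phi$; all its edges conduct. If $e$ is insulating and pivotal, then $D$ ceases to be a cut when $e$ is made conducting, so that $e\in J(D)$. Lemma 1 yields
$$
\sum_ew(e)a(e)\le C\{\mathbb EW\,(1+\mu)\log m\}^{1/2}.\tag{2.9}
$$
If all edges are free, take $w=1$. By Russo's formula the left side is then $\mu'(p)$, so that
$$
\frac d{dp}\sqrt{1+\mu(p)}\le C\sqrt{V(p)\log m}.
$$
Since $V$ is increasing, (2.5) follows.

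In general, take $w(e)=a(e)$ on the free edges. Then $W\le\sum_ea(e)^2$, and (2.9) gives
$$
\sum_ea(e)^2\le K(1+\mu),\qquad\text{where }K=C\log m\ge1.\tag{2.10}
$$
To deduce (2.4) we reveal the free edges in a uniformly random order. (For related uses of random revealment see Eldan and Gross (2022).) Let $\mathcal F_k$ be the information available when $k$ free edges remain hidden, and put $Y_k=1+\mathbb E(\Phi\mid\mathcal F_k)$. As $k$ decreases, $Y_k$ is a martingale which starts at $1+\mu$ and ends at $Y_0=1+\Phi$.

If $e$ is the next edge to be revealed, then $Y_{k-1}-Y_k=(\omega(e)-p)a_k(e)$, where $a_k(e)$ is the probability that $e$ is pivotal given $\mathcal F_k$. We apply (2.10) with the revealed states prescribed. Since $e$ is uniform among $k$ edges,
$$
|Y_{k-1}-Y_k|\le1,\qquad\mathbb E\big((Y_{k-1}-Y_k)^2\mid\mathcal F_k\big)\le KY_k/k.\tag{2.11}
$$
Summation over $k$ proves the bound on the variance.

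Next put $s_k=\sum_{j=1}^k1/j$, $\lambda=1/(2Ks_m)$ and $\lambda_k=\lambda-\lambda^2Ks_k$. Thus $\lambda/2\le\lambda_k\le\lambda\le1$. Since $e^x\le1+x+x^2$ for $|x|\le1$, (2.11) implies
$$
\mathbb E\big(e^{-\lambda_{k-1}Y_{k-1}}\mid\mathcal F_k\big)\le\exp\big(-\lambda_{k-1}Y_k+\lambda^2KY_k/k\big)=e^{-\lambda_kY_k}.
$$
Consequently $e^{-\lambda}\mathbb P(\Phi=0)\le\mathbb Ee^{-\lambda Y_0}\le e^{-\lambda(1+\mu)/2}$. As $\lambda\ge c/\log^2m$, this completes the proof of (2.4). $\square$

We return to $\mathbb Z^d$. Let $Q(n)=[-n,n]\times[-3n,3n]^{d-1}$. A *crossing* of $Q(n)$ is a conducting path in $Q(n)$ between the faces $x_1=\pm n$. Let $\mu_n(p)$ be the mean of the maximal number of edge-disjoint crossings, and put
$$
u_n=-\log\mathbb P_{p_c}(Q(n)\text{ has no crossing}).
$$
The $2d$ boxes $z+\{x\in B(3n):\pm x_i\ge n\}$ are congruent to $Q(n)$. We call them the *boxes around $z$*. Any conducting path from $z+B(n)$ to $z+\partial B(3n)$ contains a crossing of one of them.

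**Lemma 2.** *For $N\ge3n$ and all $p$,*
$$
u_N\le C(N/n)^{d-1}u_n,\qquad\varphi(p)\le Cn^{1-d}\mu_n(p).\tag{2.12}
$$

*Proof.* Cover the face $x_1=-N$ of $Q(N)$ by $C(N/n)^{d-1}$ boxes $z+B(n)$ with centres on that face. Every crossing of $Q(N)$ contains a crossing of a box around one of these centres. The first inequality now follows from the FKG inequality. The same covering of the face $x_1=0$ of $[0,N]^d$ gives $\mathbb E_p\Phi_N\le C(N/n)^{d-1}\mu_n(p)$, and hence the second. $\square$

## 3. Proofs of Theorems 1, 2 and 3

We start with Theorem 2. Except in the proof of Theorem 1, all probabilities in this section are taken at $p_c$. Let $\mathcal K$ be the cluster of the origin, and put
$$
E_n=\big\{0\leftrightarrow\partial B(n),\ \mathcal K\subset\{x_1\le0\}\big\}.
$$

**Lemma 3.** *There are constants $b$ and $\kappa$ such that, for all large $n$,*
$$
\mathbb P(E_n)\ge2n^{-b},\tag{3.1}
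$$
*and some integer $m\in[n,n^\kappa]$ satisfies*
$$
\pi(m)-\pi(2m)\ge m^{-d}.\tag{3.2}
$$

*Proof.* By (2.1) there is an integer $\kappa$ such that $r=n^\kappa$ satisfies $\pi(r)\le\pi(2n)/2$ for large $n$. With probability at least $\pi(2n)/2$, the cluster $\mathcal K$ then meets $\partial B(2n)$ and lies in $B(r)$.

On this event choose $z\in\mathcal K$ with maximal first coordinate. Some vertex of $\mathcal K$ is at distance at least $n$ from $z$, so the translate of $E_n$ by $z$ occurs. Thus $\pi(2n)/2\le|B(r)|\,\mathbb P(E_n)$, and (3.1) follows from (2.1).

The differences $\pi(m)-\pi(2m)$ with $m=2^jn<r$, $j\ge0$, sum to at least $\pi(n)/2\ge cn^{-(d-1)/2}$. There are at most $C\log n$ of them, so one satisfies (3.2). $\square$

The next lemma builds a wall from a single path. Put $H(N)=[-N,N]\times[-7N,7N]^{d-1}$.

**Lemma 4.** *Let $n\le N$. Let $\gamma$ be a path in $[-N,N]\times[-n,n]^{d-1}$ from $0$ to a vertex with $|x_i|=n$ for some $i\ge2$. Then*
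$$
u_N\le C\,\frac{N^{d-1}}n\,\log\frac1{\mathbb P\big(\gamma\nleftrightarrow\{x_1=N\}\text{ in }H(N)\big)}.\tag{3.3}
$$

*Proof.* By symmetry we may assume that $\gamma$ ends on $x_2=n$. Let $\Gamma$ be the group generated by the reflections in the hyperplanes $x_2=jn$, $j\in\mathbb Z$, and the unit translations in directions $3,\dots,d$. Its elements preserve both the first coordinate and the measure $\mathbb P$.

The successive mirror images of $\gamma$ join end to end. Their projection on the first two coordinates is a doubly infinite lattice path $\ell$ in the strip $|x_1|\le N$, along which $x_2$ runs from $-\infty$ to $\infty$. Because of the translations, $\bigcup_{g\in\Gamma}g\gamma$ contains every vertex of $\mathbb Z^d$ whose projection lies on $\ell$.

The projection of a crossing of $Q(N)$ joins the two sides of the strip, so by planarity it shares a vertex with $\ell$. Hence every crossing meets some $g\gamma$.

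If $g\gamma$ meets $Q(N)$, then $|g(0)|\le4N$. There are at most $CN^{d-1}/n$ such $g$, and each satisfies $Q(N)\subset gH(N)$. Therefore $Q(N)$ has no crossing if, for each of them,
$$
g\gamma\nleftrightarrow\{x_1=N\}\text{ in }gH(N).
$$
These events are decreasing and have the same probability. The FKG inequality gives (3.3). $\square$

*Proof of Theorem 2.* Let $n$ be large. Let $H'$ be the image of $H(n)$ when the first two coordinates are interchanged, and put $T'=\{x\in H':|x_2|=n\}$. By (3.1), one of the events
$$
E_n\cap\{0\nleftrightarrow T'\text{ in }H'\},\qquad E_n\cap\{0\leftrightarrow T'\text{ in }H'\}
$$
has probability at least $n^{-b}$.

Suppose that the first does. Apply (2.2) in the graph $H'$, with $o=0$, $A=\partial B(n)$ and $T=T'$. We obtain a path $\gamma\subset B(n)$ from $0$ to $\partial B(n)$ with
$$
\mathbb P(\gamma\nleftrightarrow T'\text{ in }H')\ge n^{-3b}.
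$$
In particular $\gamma$ avoids $T'$, so it ends at a vertex with $|x_i|=n$ for some $i\ne2$. Lemma 4, with $N=n$ and the first two coordinates interchanged, gives $u_n\le Cn^{d-2}\log n$.

Suppose instead that the second does. Put $N=7n$, so that $H'\subset H(N)$. In the graph $H(N)$ take
$$
A=\Big\{\max_{i\ge2}|x_i|=n\Big\},\qquad T=\{x_1=N\}.
$$
On the second event, $0\leftrightarrow A$ in $H(N)$. Also $0\nleftrightarrow T$, since $\mathcal K\subset\{x_1\le0\}$. By (2.2) there is a path $\gamma$ from $0$ to $A$, meeting $A$ only at its end, with
$$
\mathbb P(\gamma\nleftrightarrow T\text{ in }H(N))\ge n^{-3b}.
$$
This path satisfies the hypothesis of Lemma 4, whence $u_{7n}\le Cn^{d-2}\log n$.

Given a large $M$, take $n=\lfloor M/21\rfloor$. In either case Lemma 2 shows that
$$
u_M\le CM^{d-2}\log M.\tag{3.4}
$$
After increasing $C$, this holds for all $M\ge2$. The FKG inequality for the $2d$ boxes around $0$ now proves (1.2). The bound on the number of disjoint paths follows from (1.2) and (2.4), with $G=B(3n)$. $\square$

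In the same way, (3.4) and (2.4) give
$$
\mu_n(p_c)\le Cn^{d-2}\log^3n.\tag{3.5}
$$

*Proof of Theorem 1.* Put $p=p_c+\varepsilon$ and
$$
r=\lceil\varepsilon^{-1/d}\rceil,\qquad n=\lceil\varepsilon^{-1-\alpha/(2d)}\rceil.
$$
By (2.3) and (2.1),
$$
\pi_p(r)\le2\pi(r)+C\varepsilon^2r^d\le C\varepsilon^{\alpha/d}.
$$
We apply (2.5) to $Q(n)$, with $A$ and $B$ the faces $x_1=\pm n$. A vertex at distance at least $r$ from these faces is connected to them with probability at most $\pi_p(r)$. Hence
$$
V(p)\le Cn^d\big(r/n+\pi_p(r)\big)\le Cn^d\varepsilon^{\alpha/d}.
$$
From (2.12), (3.5) and (2.5) with $q=p_c$ we conclude that
$$
\varphi(p)\le C\big(n^{-1}+\varepsilon^{2+\alpha/d}n\big)\log^3n\le C\varepsilon^{1+\alpha/(2d)}\log^3(1/\varepsilon).\tag{3.6}
$$

To bound $\tau$, put $k=2\mathbb E_{p+\varepsilon}\Phi_N$. At parameter $p+\varepsilon$ the cube $[0,N]^d$ has a cut of at most $k$ edges with probability at least $1/2$. We obtain the measure $\mathbb P_p$ by making each conducting edge insulating, independently, with probability $\varepsilon/(p+\varepsilon)\ge\varepsilon$. Thus $\mathbb P_p(\Phi_N=0)\ge\varepsilon^k/2$, and
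$$
\tau(p)\le2\varphi(p+\varepsilon)\log(1/\varepsilon).
$$
Together with (3.6), this proves (1.1) for any $c<\alpha/(2d)$. $\square$

For (1.4) we need to know that a large set is met by many translates of a given path, once the path is suitably oriented. We use the inequality of Ruzsa (1989): for finite nonempty sets $S,B_1,\dots,B_d$ in an abelian group,
$$
|B_1+\dots+B_d|\,|S|^{d-1}\le\prod_{i=1}^d|S+B_i|.\tag{3.7}
$$

**Lemma 5.** *Let $\gamma$ be a path from $0$ to $\partial B(n)$, and let $g$ range over the $2^dd!$ symmetries of $B(n)$. For every finite $S\subset\mathbb Z^d$,*
$$
\sum_g|S-g\gamma|\ge cn|S|^{(d-1)/d}.\tag{3.8}
$$

*Proof.* Let $y$ be the endpoint of $\gamma$. By averaging over changes of sign, we see that the convex hull of the points $gy$ contains $n$ times each coordinate vector. Since the determinant is multilinear, there are $g_1,\dots,g_d$ with $|\det(g_1y,\dots,g_dy)|\ge n^d$.

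Parametrize the polygonal curve $g_i\gamma$ by a continuous map $f_i:[0,1]\to\mathbb R^d$, and extend it to $\mathbb R$ by $f_i(t+1)=f_i(t)+g_iy$. The map
$$
f(t_1,\dots,t_d)=\sum_if_i(t_i)
$$
differs from an invertible linear map by a bounded continuous function. By Brouwer's fixed point theorem it maps $\mathbb R^d$ onto $\mathbb R^d$.

The translates of $f([0,1]^d)$ by the lattice generated by the $g_iy$ therefore cover $\mathbb R^d$, so this set has volume at least $n^d$. Each of its points is within distance $d$ of the set of vertices $g_1\gamma+\dots+g_d\gamma$. The latter set thus has at least $cn^d$ elements. Now apply (3.7) with $B_i=-g_i\gamma$, and take the largest factor on the right. $\square$

*Proof of Theorem 3.* Let $\mathcal C$ be the collection of clusters of the configuration in $B(5n)$ which meet both $B(n)$ and $\partial B(5n)$. For $K\in\mathcal C$ put $S_K=K\cap B(n)$. We first show that
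$$
\mathbb P(U_{6n})\le Cn^{-d}\Big(1+\sqrt{\log n}\ \mathbb E\sum_{K\in\mathcal C}|S_K|^{1/2}\Big).\tag{3.9}
$$
This is the bond version of the central inequality of Cerf (2015).

Use the notation of (2.6) with $G=B(5n)$, and let $w$ be the indicator of the edges of $B(n)$. Let $Z$ be the number of edges of $B(n)$ which join two distinct members of $\mathcal C$. As in (2.8),
$$
pZ=\sum_{K\in\mathcal C}h(K,\emptyset)-h(\partial B(5n),\emptyset).\tag{3.10}
$$
The last term has mean zero, being the final value of an exploration martingale.

For $x\in S_K$ we have $h(K,\emptyset)=h(\{x\},\emptyset)$ and $1\le v(\{x\},\emptyset)\le2d|S_K|$. By (2.6),
$$
\mathbb P\big(h(\{x\},\emptyset)\ge\sqrt{2dk\log n},\ v(\{x\},\emptyset)=k\big)\le n^{-4d}.
$$
Sum this over $x\in B(n)$ and $1\le k\le Cn^d$. Outside an event of probability $Cn^{-2d}$, every $K\in\mathcal C$ then satisfies $h(K,\emptyset)\le C(|S_K|\log n)^{1/2}$. On the exceptional event, the sum in (3.10) is at most $Cn^d$.

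Finally, if $x$ and $x+e_1$ lie in $B(n)$ and the translate of $U_{6n}$ by $x$ occurs, then the edge between them is counted by $Z$. Hence $\mathbb EZ\ge cn^d\,\mathbb P(U_{6n})$, and (3.9) follows.

Distinct clusters contain disjoint paths. Theorem 2 and (2.1) therefore give
$$
\mathbb E|\mathcal C|\le Cn^{d-2}\log^3n,\qquad\mathbb E\sum_{K\in\mathcal C}|S_K|\le Cn^{d-\alpha}.\tag{3.11}
$$
By (3.9) and the Cauchy–Schwarz inequality,
$$
\mathbb P(U_{6n})\le Cn^{-1-\alpha/2}\log^2n.
$$
The events $U_n$ decrease with $n$, so (1.3) is proved.

Now suppose that $\pi(n)-\pi(2n)\ge n^{-d}$. Apply (2.2) in $B(2n)$, with $A=\partial B(n)$ and $T=\partial B(2n)$. There is a path $\gamma\subset B(n)$ from $0$ to $\partial B(n)$ with
$$
\mathbb P(\gamma\nleftrightarrow\partial B(2n))\ge n^{-3d}.
$$
By (2.4), the maximal number of edge-disjoint conducting paths from $\gamma$ to $\partial B(2n)$ has mean at most $C\log^3n$. The same is true of each symmetric image $g\gamma$.

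If $z+g\gamma$ meets $S_K$, then $z\in B(2n)$, and $K$ contains a conducting path from $z+g\gamma$ to $z+\partial B(2n)$. Consequently
$$
\mathbb E\sum_{K\in\mathcal C}|S_K-g\gamma|
=\sum_{z\in B(2n)}\mathbb E\,\#\{K\in\mathcal C:(z+g\gamma)\cap S_K\ne\emptyset\}
\le Cn^d\log^3n.
$$
Summing over $g$ and using Lemma 5, we obtain
$$
\mathbb E\sum_{K\in\mathcal C}|S_K|^{(d-1)/d}\le Cn^{d-1}\log^3n.\tag{3.12}
$$
Put $\beta=d/(2d-2)$. By Hölder's inequality, (3.11) and (3.12),
$$
\mathbb E\sum_{K\in\mathcal C}|S_K|^{1/2}
\le\Big(\mathbb E\sum_{K\in\mathcal C}|S_K|^{(d-1)/d}\Big)^{\beta}\big(\mathbb E|\mathcal C|\big)^{1-\beta}
\le Cn^{d-2+\beta}\log^3n.
$$
Since $2-\beta=(3d-4)/(2d-2)$, (3.9) gives (1.4) with $N=6n$. The required values of $n$ are supplied by (3.2). $\square$

## 4. Proof of Theorem 4 and some remarks on resistance

A small flow yields one small cut. To prove that the resistance is large we need many disjoint cuts, and we find them by dividing the conducting edges into classes at random.

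*Proof of Theorem 4.* Put $p=p_c+\varepsilon$, $q=p_c-\varepsilon$ and $n=\lceil4d\,\xi\log(\xi/\varepsilon)\rceil$. For small $\varepsilon$ we have $\xi\ge1$, and so $n\le C(\xi/\varepsilon)^2$.

Let $\delta$ be the probability at parameter $q$ that $Q(n)$ has a crossing. Since $\mathbb P_q(0\leftrightarrow x)\le e^{-|x|/\xi}$ (Grimmett (1999), Section 6.2),
$$
n^d\delta\le Cn^{3d}e^{-2n/\xi}\le C\varepsilon^6.\tag{4.1}
$$
At $p_c$ the crossing probability is bounded away from zero (Kesten (1982), Theorem 5.1). Thus (2.3) and (4.1) imply
$$
\varepsilon^2n^d\ge c.\tag{4.2}
$$

Give the edges independent uniform labels in $[0,1]$, and let $\omega_s$ be the configuration in which the edges with label at most $s$ conduct. For $q\le s\le p$, let $\Psi_s$ be the least size of a cut for the crossings of $Q(n)$ in $\omega_s$ which uses only edges with labels in $(q,s]$. If $\omega_q$ has a crossing, set $\Psi_s=0$.

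Given an $\omega_q$ with no crossing, $\Psi_s$ is the maximal flow in the graph obtained by contracting the conducting edges of $\omega_q$. By Russo's formula, $(1-s)\frac d{ds}\mathbb E\Psi_s$ is therefore the mean number of insulating edges of $\omega_s$ whose addition increases $\Psi_s$. As before, all these edges lie in $J(D)$, where $D$ is a minimizing cut. Lemma 1, applied to $\omega_s$ with $w=1$, gives
$$
\frac d{ds}\mathbb E\Psi_s\le C\{n^d(1+\mathbb E\Psi_s)\log n\}^{1/2}.
$$
Since $\Psi_q=0$, integration and (4.2) yield
$$
\mathbb E\Psi_p\le C\varepsilon^2n^d\log n.\tag{4.3}
$$

Choose $k=\lfloor p/(2\varepsilon)\rfloor$ disjoint intervals of length $2\varepsilon$ in $(0,p]$. Given $\omega_p$, the labels of the conducting edges are independent and uniform on $(0,p]$. Each of the $k$ intervals may therefore take the place of $(q,p]$ in the preceding argument. Outside an event of probability at most $k\delta$, we obtain $k$ disjoint cuts for $\omega_p$. Their total size, counted as zero on the exceptional event, has mean at most $k\,\mathbb E\Psi_p$.

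Give length $\rho(e)=1/k$ to the edges of these cuts and length zero to all other edges. On the exceptional event, give length one to every edge of $Q(n)$ instead. Every crossing then has length at least one, and by (4.1)–(4.3),
$$
\mathbb E\sum_e\rho(e)^2\le k^{-1}\mathbb E\Psi_p+Ck\delta n^d\le C\varepsilon^3n^d\log n.\tag{4.4}
$$

Let $N\ge7n$. Carry out this construction in every box around every $z\in n\mathbb Z^d\cap[0,N]^d$, and let $\rho^*$ be the sum of the resulting length functions. Each edge lies in a bounded number of these boxes, so $\mathbb E\sum_e\rho^*(e)^2$ is at most $C(N/n)^d$ times the bound in (4.4).

A conducting path between the two faces of $[0,N]^d$ visits $z+B(n)$ for at least $cN/n$ of these points $z$. For each of them it crosses a box around $z$, so its $\rho^*$-length is at least $cN/n$.

As a trial potential in Dirichlet's principle, take the $\rho^*$-distance from the face $x_1=0$ along conducting paths, divided by $cN/n$ and truncated at one. This gives
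$$
\mathbb E_p(1/R_N)\le C(n/N)^2\,\mathbb E\sum_e\rho^*(e)^2\le CN^{d-2}\varepsilon^3n^2\log n,
$$
and (1.5) follows. $\square$

If $\sigma(p_c+\varepsilon)=\varepsilon^{t+o(1)}$ and $\xi(p_c-\varepsilon)=\varepsilon^{-\nu+o(1)}$, then Theorem 4 says that
$$
t\ge3-2\nu.
$$
Thus $t>1$ whenever $\nu<1$. Numerically $\nu\approx0.88$ for $d=3$, but we have no proof that $\nu<1$ there. In particular we do not obtain unconditionally the inequality $t\ge1$ proposed by Golden (1990). For $d\ge11$, Gu, Hutchcroft and Li (2026) have proved that $t=3$; their upper bound also comes from a differential inequality for a square root.

Finally, the cuts used above do not depend on the capacities or resistances of the conducting edges. The bound on $\varphi$ in Theorem 1 therefore remains valid when these edges have independent, identically distributed capacities with finite mean. Likewise, Theorem 4 remains valid when their resistances are independent with a common distribution $F$ such that $\int x^{-1}\,dF(x)<\infty$. The constant $C$ is multiplied by the mean capacity in the first case, and by this integral in the second.
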